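\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\heading}[1]{\medskip\noindent\textsc{#1}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{\bf Mutual Search with Many Agents\\ and with Two-Way Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In mutual search, agents placed on $n$ sites must find one another by asking whether given sites are occupied. We study the worst-case number of queries of deterministic protocols. For at most $k$ synchronous agents, $\frac{\sqrt k}{\sqrt k+1}n-2$ queries are required and $\frac{k}{k+1}n+k-1$ suffice. The cost per site therefore tends to $1$ as $k$ grows. For $k=2$ the lower bound argument gives the exact cost for every $n$. When the number $j$ of agents is completely unknown, $n-s+\lambda j$ queries can be guaranteed for all $j$ if and only if $\binom s2\le\lambda n$. For two asynchronous agents, with no restriction on the protocol, the cost for large $n$ lies between $0.775n$ and $0.793n$; the bounds of Buhrman et al.\ were $0.536n$ and $0.896n$. We also disprove their conjecture that it never helps to let two sites query each other.
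\end{abstract}

\section{Introduction}

Nine colleagues have booked cabins in a holiday park with $10{,}000$ cabins. Some of them may have cancelled, and none knows where the others are staying. They can ring any cabin, and two who reach each other can pool what they know. How many calls does it take until all who came are in touch? We shall see that $9008$ calls are enough, and that no plan can promise fewer than $7498$.

This is the {\em mutual search} problem of Buhrman, Franklin, Garay, Hoepman, Tromp and Vit\'anyi~\cite{BFG}. For two deterministic agents on $n$ sites they proved that the worst-case number of queries lies between $0.536n$ and $(2-\sqrt2)n\approx0.586n$ with a common clock, and between $0.536n$ and $0.896n$ without one. For exactly $k$ synchronous agents they gave a protocol of cost $n-n/(k^2-k+1)$, when $k^2-k+1$ divides $n$. They gave no lower bound for $k>2$.

\case{Our Results:} We extend the synchronous bounds to every number of agents, and we improve both asynchronous bounds.

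\case{Synchronous case (at most $k$ agents):} For $2\le k\le n$ the optimal cost $C_{\le k}(n)$ satisfies
\[
n-\frac{n}{\sqrt k+1}-2\ \le\ C_{\le k}(n)\ \le\ n-\frac n{k+1}+k-1
\]
(Theorems~\ref{residue} and~\ref{lower}). The upper bound applies in particular to exactly $k$ agents, where it raises the fraction of queries saved from order $1/k^2$ to order $1/k$. The lower bound uses the fact that fewer than $k$ agents may be present. If exactly $k\ge3$ agents are promised, we prove only that $(n-1)/2$ queries are required.

\case{Synchronous case (any number of agents):} Let $\lambda\ge0$ and $1\le s\le n$ be integers. A single protocol can serve every number $j$ of agents with at most $n-s+\lambda j$ queries in all if and only if $\binom s2\le\lambda n$ (Theorem~\ref{unknown}).

\case{Synchronous case (two agents):} At $k=2$ the coefficient $\sqrt k/(\sqrt k+1)$ equals $2-\sqrt2$. In this case the argument loses nothing at all: the optimal cost is the least $c$ with $\binom{n-c}2\le\lfloor c^2/4\rfloor$ (Theorem~\ref{two}).

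\case{Asynchronous case (two agents):} Every algorithm has cost at least $\frac{4-\sqrt6}2n-3\approx0.775n$ (Theorem~\ref{asynclower}). For some $\delta>0$ and all large $n$ there is an algorithm of cost at most $(\frac{3-\sqrt2}2-\delta)n<0.793n$ (Theorem~\ref{echo}). The asynchronous analysis in~\cite{BFG} is confined to {\em unidirectional} algorithms, in which no two sites query each other, and it is conjectured there that this is no loss. Our algorithm is cheaper than every unidirectional one, so the conjecture is false.

\case{Related Work:} The later papers on mutual search that we know of concern randomized protocols~\cite{LP,Ho}. Our synchronous lower bounds adapt an argument on uniquely colorable graphs~\cite{Tr,Xu}, which Liu and Mukherjee~\cite{LM} applied to learning partitions. Appendix~\ref{related} gives details.

\section{Synchronous Case for Many Agents}

\subsection{Model and Definitions}

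We use the full information model of~\cite{BFG}. The sites are $0,\dots,n-1$, with $n\ge2$. A {\em placement} is a nonempty set $S$ of sites, each holding one agent. Initially every agent forms a {\em class} of its own. A query is a {\em hit} if its target holds an agent of another class. The two classes then merge and share their complete histories. A protocol tells each agent, as a function of the time and the history of its class, whether to make a query and to which site.

We may assume that time slot $t$ is reserved for site $t\bmod n$, since any slot can be split into $n$ slots without raising the cost.

\begin{definition}
A protocol {\em solves} $S$ if its run on $S$ reaches a single class. Its {\em cost} on $S$ is the number of queries up to that moment. Let $C_k(n)$ and $C_{\le k}(n)$ be the least worst-case costs of solving all placements of size exactly $k$ and at most $k$, respectively. Let $q(S)$ be the number of queries in the entire run on $S$.
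\end{definition}

Clearly $C_k(n)\le C_{\le k}(n)$, with equality for $k=2$. A class that does not know it is complete may go on querying, so $q(S)$ can exceed the cost. However, in a protocol of worst-case cost $c$ we can let a class halt once its members have made $c$ queries in total. This changes nothing before a single class is reached. We may therefore assume that $q(S)\le c$ for every placement that the protocol must solve, including single agents in the case of $C_{\le k}$.

\subsection{Two Simple Algorithms}

In the algorithm AllInTurn of~\cite{BFG}, the first agent queries all later sites, at cost $n-1$. Both of our algorithms let later sites take over a part of this work.

Algorithm ResidueInTurn has rounds $x=0,\dots,n-1$. Round $x$ has two steps.
\begin{enumerate}
\item Every agent that is still alone and is at a site $y>x$ with $y\equiv x\pmod{k+1}$ queries $x$.
\item If $x$ holds an agent and is the least site of its class, then this agent queries every $y>x$ with $y\not\equiv x\pmod{k+1}$.
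\end{enumerate}

\begin{theorem}\label{residue}
$C_{\le k}(n)\le\frac k{k+1}n+k-1$.
\end{theorem}

\begin{proof}
Let $x=\min S$. There are no hits before round $x$, and that round merges all agents. In the first steps of rounds $0,\dots,x$, the agent at $x$ makes $\lfloor x/(k+1)\rfloor$ queries, and every other agent makes at most one more than this. The second step of round $x$ takes $\lceil k(n-1-x)/(k+1)\rceil\le k(n-x)/(k+1)$ queries. The total is at most $kx/(k+1)+k-1+k(n-x)/(k+1)$.
\end{proof}

The second algorithm, TokensInTurn, needs no bound on the number of agents.

\begin{lemma}\label{tokens}
Let $\lambda\ge0$ and $1\le s\le n$ be integers with $\binom s2\le\lambda n$. Some protocol solves every placement $S$ with $q(S)\le n-s+\lambda|S|$.
\end{lemma}

\begin{proof}
Give every site $\lambda$ tokens, and say that site $x$ {\em needs} $r_x=\max(s-1-x,0)$ tokens. The needs add up to $\binom s2$. Go through $x=0,1,\dots$. If $x$ holds $h<r_x$ tokens, it takes one token from each of the $r_x-h$ richest later sites. Otherwise stop.

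When $x$ is reached, the holdings of the sites $x,\dots,n-1$ differ by at most one and add up to $\lambda n-\sum_{x'<x}r_{x'}\ge r_x$. Also $r_x\le n-1-x$. Hence enough later sites have a token to give. When we stop at $x$, every later site holds at least $r_x-1$ tokens. So in the end all needs are met.

In the protocol, every agent first queries the sites to which its own site gave a token. Then, for $x=0,1,\dots$ in turn, an agent at $x$ that is the least of its class queries all later sites that gave it no token. After the turn of $x=\min S$ there is one class, and no further query is made. If this $x$ gave $g$ tokens and received $g'$, then $\lambda-g+g'\ge s-1-x$. Its agent thus makes $g+(n-1-x-g')\le n-s+\lambda$ queries. Every other agent makes at most $\lambda$.
\end{proof}

\subsection{Exchanging Agents Between Runs}

To bound the cost of a protocol from below, we partition the sites into blocks and run the protocol separately on each block. We choose the partition so that hits come as late as possible.

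Fix a protocol, a set $W$ of sites, and integers $p$ and $k\ge2$ with $p\le|W|\le pk$. A partition of $W$ is {\em admissible} if it has $p$ nonempty blocks, each of size at most $k$. Its {\em weight} is $\sum2^{-t}$, summed over the times $t$ of all hits in the $p$ runs. There are finitely many hits, and their times are distinct because each slot belongs to one site. So the weight decreases if we keep all hits before time $t$ and lose the hit at time $t$, whatever happens afterwards.

\begin{lemma}\label{exchange}
Let $A$ and $B$ be two blocks, of sizes $a$ and $b$, of an admissible partition of least weight. Suppose that the protocol solves $A$ and $B$, and that it solves $A\cup B$ if $a=b=1$. Let $e$ be the number of queries to $B$ in the run on $A$ plus the number of queries to $A$ in the run on $B$. Then
\[ e\ge\min(a+b-1,\,k). \]
\end{lemma}

\begin{proof}
If $a=b=1$, the run on $A\cup B$ agrees with the two separate runs until one agent queries the other, so $e\ge1$. Assume from now on that $a+b\ge3$. Then at least one of the two runs has a hit.

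Let $H_t$ be the bipartite graph on $A\cup B$ whose edges are those of the $e$ queries that are made before time $t$. Call a hit at time $t$ {\em covered} if its two sites are connected in $H_t$.

Suppose all hits of both runs are covered. Then $A$ lies in one component of $H_\infty$, and so does $B$. A path that covers a hit visits both blocks. Hence $H_\infty$ is connected and $e\ge a+b-1$.

Otherwise take the first uncovered hit. Say that it is a query from $x\in A$ to $y\in A$ at time $t$. Let $K$ be any union of components of $H_t$ with $x\in K$ and $y\notin K$. Replace $A$ and $B$ by
\[ A'=(A\setminus K)\cup(B\cap K),\qquad B'=(B\setminus K)\cup(A\cap K). \]
All earlier hits are covered. So before time $t$ neither original run has a query between $K$ and $(A\cup B)\setminus K$. By induction on time, every agent has the same history before time $t$ in the new runs as in the old ones. At time $t$ the agent at $x\in B'$ again queries $y$, but $y\notin B'$. The weight has therefore decreased, so the new partition is not admissible. Since $A'$ and $B'$ are nonempty, one of them has more than $k$ sites. With $d(K)=|A\cap K|-|B\cap K|$, this says
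\begin{equation}\label{forbidden}
d(K)\notin[a-k,\,k-b]\qquad\text{for every such }K.
\end{equation}
Note that this interval contains $0$.

Let $H_t$ have $\alpha$ isolated vertices in $A$ and $\beta$ in $B$. Every other component $J$ has at least $\max(|A\cap J|,|B\cap J|)$ edges. Summing over these other components, and writing $z_+=\max(z,0)$, we get
\begin{equation}\label{edges}
e\ge b-\beta+\sum_J d(J)_+\qquad\text{and}\qquad e\ge a-\alpha+\sum_J(-d(J))_+ .
\end{equation}
Let $d_0$ be the value of $d$ on the component of $x$. By~\eqref{forbidden} there are two cases.

Suppose $d_0>k-b$. Add the isolated vertices of $B$ to this component one at a time. Each lowers $d$ by one, so~\eqref{forbidden} forces $d_0-\beta\ge k-b+1$. The first sum in~\eqref{edges} is at least $d_0-1$; this includes the case that $x$ is isolated, where $d_0=1$. Hence $e\ge k$.

Suppose $d_0<a-k$. Then $x$ is not isolated. Add the isolated vertices of $A$ other than $y$ one at a time. There are at least $\alpha-1$ of them, so~\eqref{forbidden} forces $d_0+\alpha\le a-k$. The second bound in~\eqref{edges} gives $e\ge a-\alpha-d_0\ge k$.
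\end{proof}

If all blocks are solved, the runs also contain $|W|-p$ hits. So if the hypotheses of the lemma hold throughout the least-weight partition $A_1,\dots,A_p$, with $a_i=|A_i|$, then
\begin{equation}\label{total}
\sum_{i=1}^p q(A_i)\ \ge\ |W|-p+\sum_{i<j}\min(a_i+a_j-1,\,k).
\end{equation}

\subsection{Lower Bounds}

\begin{theorem}\label{lower}
For $2\le k\le n$,
\[ C_{\le k}(n)\ge\frac{\sqrt k}{\sqrt k+1}\,n-2\qquad\text{and}\qquad C_k(n)\ge\frac{n-1}2 . \]
\end{theorem}

\begin{proof}
Take a protocol of cost $c$ for at most $k$ agents. Let $W$ be the set of all sites and let $p=\lceil n/\sqrt k\,\rceil$. For $1\le a,b\le k$,
\[ \min(a+b-1,k)\ \ge\ k-\frac{(k-a)(k-b)}{k-1}\ =\ a+b-1-\frac{(a-1)(b-1)}{k-1}. \]
The numbers $k-a_i$ add up to $kp-n$, so their pairwise products add up to at most $\frac{p-1}{2p}(kp-n)^2$. Now~\eqref{total} gives $pc\ge n-p+(p-1)F$, where
\[ F=\frac{kp}2-\frac{(kp-n)^2}{2p(k-1)}=\frac{2kn-kp-n^2/p}{2(k-1)} . \]
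By the choice of $p$ we have $2n\sqrt k\le kp+n^2/p\le2n\sqrt k+k$. Hence
\[ \frac{\sqrt k}{\sqrt k+1}\,n-1\ \le\ F\ \le\ \frac{\sqrt k}{\sqrt k+1}\,n\ <\ n. \]
It follows that $c\ge F-1+(n-F)/p\ge F-1$, which proves the first bound.

For exactly $k$ agents, let $p=\lfloor n/k\rfloor$ and let $W$ be any $pk$ sites. All blocks then have size $k$, and~\eqref{total} gives $pc\ge p(k-1)+k\binom p2$. Thus $c\ge k(p+1)/2-1\ge(n-1)/2$.
\end{proof}

When there is no bound on the number of agents, TokensInTurn is optimal.

\begin{theorem}\label{unknown}
Let $\lambda\ge0$ and $1\le s\le n$ be integers. There is a protocol that solves every placement $S$ with $q(S)\le n-s+\lambda|S|$ if and only if $\binom s2\le\lambda n$.
\end{theorem}

\begin{proof}
Lemma~\ref{tokens} gives sufficiency. For necessity, apply~\eqref{total} to the set of all sites, with $k=n$ and $p=s$:
\[ s(n-s)+\lambda n\ \ge\ n-s+(s-1)n-\binom s2\ =\ s(n-s)+\binom s2 .\qedhere \]
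\end{proof}

\section{Synchronous Case for Two Agents}

For $k=2$ the block sizes are determined by $p$, and~\eqref{total} can be evaluated exactly. The result matches the algorithm Smooth Retiring of~\cite{BFG}. We restate that algorithm in the proof because we need its cost without rounding.

\begin{theorem}\label{two}
$C_2(n)$ is the least positive integer $c$ with $\binom{n-c}2\le\lfloor c^2/4\rfloor$.
\end{theorem}

\begin{proof}
First let $c=C_2(n)$, so that $1\le c\le n-1$. Put $f=\lceil c/2\rceil\le n/2$ and $p=n-f$. An admissible partition of all sites has $f$ pairs and $n-2f$ singletons. By~\eqref{total},
\[ (n-f)c\ \ge\ f+2\binom f2+2f(n-2f)+\binom{n-2f}2\ =\ \binom n2-f(f-1). \]
Therefore
\[ \binom{c+1}2-\binom{n-c}2\ =\ nc-\binom n2\ \ge\ f(c+1-f)\ =\ \Big\lfloor\frac{(c+1)^2}4\Big\rfloor . \]
Since $\binom{c+1}2=\lfloor c^2/4\rfloor+\lfloor(c+1)^2/4\rfloor$, the stated inequality holds for $c$.

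Conversely, let $c$ be the least solution and put $u=n-c\ge1$. The inequality implies $u\le c$. Its failure for $c-1$ implies $u\ge h:=\lfloor c/2\rfloor$, since otherwise $\binom{u+1}2\le h(h-1)\le\lfloor(c-1)^2/4\rfloor$. Split the sites into a set $U$ of size $u$ and sites $\ell_0,\dots,\ell_{c-1}$. There are four phases.
\begin{enumerate}
\item Site $\ell_j$ queries $\lceil j/2\rceil\le u$ sites of $U$. These targets are dealt out cyclically from $U$ for $j=0,1,\dots$. There are $\lfloor c^2/4\rfloor\ge\binom u2$ such queries.
\item The sites of $U$ query one another along a tournament whose outdegrees differ by at most one. We label it so that no site makes more queries in this phase than it received in phase~1.
\item Each site of $U$ queries, in decreasing order of $j$, the $\ell_j$ that did not query it. It has then made at most $c$ queries in all.
\item For $i=0,1,\dots$ in turn, $\ell_i$ queries $\ell_{c-1},\dots,\ell_{i+1}$.
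\end{enumerate}
A hit in phase 1 or 2 costs at most $u\le c$. The sites $\ell_0,\dots,\ell_{j-1}$ make $\lfloor j/2\rfloor\lceil j/2\rceil\le\lfloor j/2\rfloor u$ queries in phase~1, so at most $\lfloor j/2\rfloor$ of them query a given site of $U$. After querying $\ell_j$ in phase~3, that site thus has at least $\lceil j/2\rceil$ queries left. Site $\ell_j$ has made exactly $\lceil j/2\rceil$, so the cost is at most $c$. In phase~4 a hit from $\ell_i$ to $\ell_j$ costs $\lceil i/2\rceil+(c-j)+\lceil j/2\rceil\le c$, because $i<j$.
\end{proof}

\section{Asynchronous Case for Two Agents}

An asynchronous algorithm gives each site a {\em row}, which is an ordered list of other sites to be queried. Of any two sites, at least one must list the other. The pair and its queries are {\em two-way} if both do, and {\em one-way} otherwise. An adversary interleaves the two rows. So a one-way pair costs the position of its query plus the length of the target's row, and a two-way pair costs the sum of its two positions minus one. The cost of the algorithm is the largest cost of a pair.

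\subsection{Algorithm ``Echo''}

A long row is an expensive target, unless it queries back before it ends. Algorithm Echo gives its longest rows a small number of such return queries.

Fix a sufficiently small $\varepsilon>0$ and put
\begin{gather*}
\xi=2\sqrt2(1-\varepsilon),\quad \sigma=2-17.7\varepsilon,\quad m=2-\varepsilon-\frac1{1-\varepsilon},\quad b=1-m,\quad e=\frac{\varepsilon\xi}2,\\
N=2+\xi+\sigma,\quad c=\sigma+2+\sqrt2+e,\quad y_0=m+\sqrt2,\quad y_1=c-\sigma-m-\varepsilon-\xi/2 .
\end{gather*}
We measure numbers of sites, positions and lengths in units of $n/N$, and we aim at cost $c$. Since $\varepsilon+\xi/2\le\sqrt2$, for small $\varepsilon$ we have
\begin{equation}\label{order}
m\ \le\ m+2b+e\ =\ c-\sigma-y_0\ \le\ y_1\ \le\ y_0 .
\end{equation}
Split the sites into groups $T$, $X$, $Z$ of sizes $2$, $\xi$, $\sigma$. Arrange $T$ in a cycle. Give the sites of $X$ evenly spaced labels $y\in[m,y_0]$, and those of $Z$ evenly spaced labels $s\in[0,\sigma]$.

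The rows of $T$ will have length $c-m$. Their two-way queries will have density $h$ along the row, where $h=1$ on $[c/2-b,c/2+b]$, $h=e$ on $[c-m-1,c-m]$, and $h=0$ elsewhere. For small $\varepsilon$ these two intervals are disjoint and lie in $[y_0,c-m]$, which has length $\sigma+2b+e$. The remaining room in $[y_0,c-m]$ is used for $Z$. Accordingly, let $P(s)\ge y_0$ be the least position with $\int_{y_0}^{P(s)}(1-h)=s$, and put $r(s)=m+\int_{P(s)}^{c-m}h$. Using~\eqref{order}, we have
\begin{equation}\label{Ps}
P(s)\ge y_0+s,\qquad r(s)\le y_1,\qquad r(s)+\sigma-s=c-P(s).
\end{equation}
Site $s\in Z$ will have room for $r(s)$ queries to $X$, and site $y\in X$ will need $(y-y_1)_+$ queries from $Z$. The total room and the total need are
\begin{align*}
R&=\int_0^\sigma r(s)\,ds=m\sigma+2b\Big(\frac c2-b-y_0\Big)+e\Big(\sigma-\frac{1-e}2\Big),\\
Q&=\frac{\xi}{\sqrt2}\int_m^{y_0}(y-y_1)_+\,dy=(1-\varepsilon)(y_0-y_1)^2 .
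\end{align*}

\begin{lemma}\label{numbers}
For small $\varepsilon>0$ we have $Q<R$ and $c/N<(3-\sqrt2)/2$.
\end{lemma}

\begin{proof}
Up to terms $O(\varepsilon^2)$ we have $m=1-2\varepsilon$, $b=2\varepsilon$, $e=\sqrt2\,\varepsilon$ and $y_0-y_1=\sqrt2-(3+2\sqrt2)\varepsilon$. To the same accuracy,
\[ R=2-(17.7+\sqrt2/2)\varepsilon,\qquad Q=2-(10+6\sqrt2)\varepsilon . \]
The first claim follows from $17.7<10+\frac{11}2\sqrt2$. Similarly $N=4+2\sqrt2-(17.7+2\sqrt2)\varepsilon$ and $N-c=\sqrt2(1-3\varepsilon)$, so
\[ (2+2\sqrt2)(N-c)-N=(5.7-4\sqrt2)\varepsilon+O(\varepsilon^2)>0 . \]
Thus $c/N<1-1/(2+2\sqrt2)=(3-\sqrt2)/2$.
\end{proof}

We now decide who queries whom. Random choices are made once, when the algorithm is constructed, and independently for different pairs.
\begin{itemize}
\item A site of $T$ queries the next $2-m$ units of the cycle, and all of $Z$.
\item In a pair from $T\times X$, only the $T$-site queries with probability $\sqrt2/\xi$, only the $X$-site queries with probability $m/2$, and both do with probability $\varepsilon/2$. These probabilities add up to $1$. A two-way pair gets a uniformly random {\em tag} $v\in[0,1]$.
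\item Pairs within $X$ are oriented by fair coins. Within $Z$, smaller labels query larger ones.
\item Site $s\in Z$ queries $y\in X$ with probability $(y-y_1)_+r(s)/R$. Otherwise $y$ queries $s$. This probability is at most $\sqrt2/2+O(\varepsilon)<1$.
\end{itemize}
The rows are ordered as follows.
\begin{itemize}
\item A row of $T$ is sorted by these nominal positions. The $T$-site at distance $d$ has position $d$ if $d\le m$, and $c/2+d-1$ otherwise. A one-way target $y\in X$ has position $y$. A two-way target in $X$ with tag $v$ has position $c-m-v$. Site $s\in Z$ has position $P(s)$.
\item A row of $X$ starts with its one-way targets in $T$. Next come its targets in $X$ and its two-way targets in $T$, sorted together by the key $y$ for label $y$ and the key $m+v$ for tag $v$. Last come its targets in $Z$, by increasing label.
\item A row of $Z$ has its targets in $X$ first, and then its targets in $Z$ by increasing label.
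\end{itemize}

\subsection{Cost Analysis}

\begin{theorem}\label{echo}
There is a $\delta>0$ such that, for all large $n$, some deterministic asynchronous algorithm has cost at most $(\frac{3-\sqrt2}2-\delta)n$.
\end{theorem}

\begin{proof}
For each row, consider the number of its targets of a given kind with label or tag below a given threshold. Apply Hoeffding's inequality and a union bound over all rows and a grid of $n$ thresholds. This shows that we can fix the random choices so that all these numbers are within $o(1)$ units of their expectations. We omit errors of $o(1)$ units below.

A row of $T$ has length $c-m$. Its nominal positions have density $1$ throughout $[0,c-m]$, so they are the actual positions.

The row of $y\in X$ has length $m+\varepsilon+\xi/2+\sigma-(y-y_1)_+\le c-y$. Its one-way targets in $T$ fill the first $m$ positions. At most $(1-\varepsilon)u+\varepsilon u=u$ targets have a key below $m+u$, so no position exceeds its key. A target $s\in Z$ has position at most $m+\varepsilon+\xi/2+s\le y_0+s\le P(s)$.

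The row of $s\in Z$ has $r(s)Q/R\le r(s)$ targets in $X$, by Lemma~\ref{numbers}. By~\eqref{Ps} its length is at most $c-P(s)$. Its targets $y\in X$ satisfy $y>y_1\ge r(s)$, so they have position at most $y$. A target $s'\in Z$ has position at most $r(s)+s'\le y_0+s'\le P(s')$.

Thus a one-way query to a site of $T$, to $y\in X$ or to $s\in Z$ has position at most $m$, $y$ or $P(s)$, respectively. The target's row has length at most $c-m$, $c-y$ or $c-P(s)$, respectively. A two-way pair within $T$ has positions $c/2+d-1$ and $c/2+1-d$. A two-way pair with tag $v$ has positions at most $m+v$ and $c-m-v$. Every pair therefore costs at most $c+o(1)$ units, which is $(c/N+o(1))n$ queries. Lemma~\ref{numbers} completes the proof.
\end{proof}

\subsection{Lower Bounds}

Long rows compete for early positions, and late positions can be filled only with short targets. Two-way pairs relax both constraints, but we show that each such pair relaxes only one of them at a given threshold.

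\begin{theorem}\label{asynclower}
Every asynchronous algorithm has cost at least $\frac{4-\sqrt6}2n-3$. If it has no two-way pairs, its cost is at least $\frac{3-\sqrt2}2n-3$.
\end{theorem}

\begin{proof}
Put at the front of every row a dummy query from the site to itself. Divide positions, lengths and numbers of sites by $n$, and numbers of pairs and queries by $n^2$. Let $cn$ be the original cost plus $3$, and let $l_i$ be the new length of row $i$. A one-way query to $j$ has position at most $c-l_j$. The positions of a two-way pair add up to at most $c$. Also $l_i\le c-1/n$ for all $i$. Put $\gamma=1-c$; we may assume $\gamma>0$.

Let $G(y)$ be the fraction of sites with $l_i>c-y$, and let
\[ I(x)=\int_0^xG(y)\,dy=\frac1n\sum_i(l_i-c+x)_+ . \]
This function is convex and piecewise linear on the real line. Let $B$ be the number of two-way pairs. Counting all queries gives $I(c)\ge\frac12+B$. Let $E(z)$ be the number of two-way queries at positions beyond $c-z$, and put $D(z)=B-E(z)$. The function $D$ is nonincreasing. We claim that
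\begin{align}
D(z)+D(c-z)&\ge0 &&(0\le z\le c),\label{c0}\\
G(y)^2/2&\le yG(y)+D(y) &&(0\le y\le c/2),\label{c1}\\
I\big(z-1+G(c-z)\big)&\le B-D(z) &&(0\le z\le c).\label{c2}
\end{align}

For~\eqref{c0}, it is impossible that one query of a two-way pair lies beyond $c-z$ and the other beyond $z$. So each pair is counted at most twice in $E(z)+E(c-z)$. In particular $D\ge0$ on $[0,c/2]$.

For~\eqref{c1}, consider the sites with $l_i>c-y$. They span at least $G(y)^2/2$ pairs, loops included. Each of these loops and one-way pairs uses a position below $y$ in one of these rows. So does each of these two-way pairs that has a query beyond $c-y$. As $y\le c/2$, exactly $D(y)$ two-way pairs in the whole algorithm have no such query. Finally, these rows have at most $yG(y)$ positions below $y$.

For~\eqref{c2}, row $i$ has at least $l_i-c+z$ positions beyond $c-z$. A one-way query there has a target $j\ne i$ with $l_j<z$. The dummy query can lie there only if $z>c-1/n$, and then $l_i<z$ as well. There are at most $1-G(c-z)$ sites with $l_j<z$. So row $i$ has at least $(l_i-c+z-1+G(c-z))_+$ two-way queries beyond $c-z$. Now sum over $i$.

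Let $a\ge0$ be the largest number with $I(a)=B$, and let $g>0$ be the right derivative of $I$ at $a$. Then
\begin{equation}\label{half}
\tfrac12\le\int_a^cG(y)\,dy,\qquad\text{and hence}\qquad a\le\tfrac12-\gamma\le c/2 .
\end{equation}
Put $d(z)=D(z)/g$ and $b=d(a)$. Since $B=I(a)\le ag$, we have $0\le b\le a$. For $a<y\le c/2$ we have $G(y)\ge g$, so~\eqref{c1} gives
\[ G(y)\le2y+2d(y). \]
By convexity $I(x)\ge B+g(x-a)$, so~\eqref{c2} gives
\[ G(c-z)\le1-z+a-d(z). \]
For $z\le a$ this implies $G(c-z)\le\min(1,1-z+a-b)$, whose integral over $[0,a]$ is $a-b^2/2$.

Take $w\in[a,c/2]$. Split the integral in~\eqref{half} at $w$ and at $c-a$, and use the three bounds just obtained:
\[ \frac12\ \le\ \Big(w^2-a^2+2\int_a^wd\Big)+\Big(\frac{1-(\gamma+w+a)^2}2-\int_a^{c-w}d\Big)+\Big(a-\frac{b^2}2\Big). \]
By~\eqref{c0} we have $\int_w^{c-w}d\ge0$, and by monotonicity $\int_a^wd\le b(w-a)$. Therefore
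\begin{equation}\label{master}
\frac{(\gamma+w+a)^2}2\ \le\ w^2-a^2+a+b(w-a)-\frac{b^2}2 .
\end{equation}
Choose $w=a+\gamma/2$, which is at most $c/2$ by~\eqref{half}. As $b\gamma/2-b^2/2\le\gamma^2/8$, we obtain
\[ \tfrac34\gamma^2\ \le\ a(1-2\gamma)-2a^2\ \le\ (1-2\gamma)^2/8 . \]
Since $\gamma\le\frac12$, this gives $\gamma\le1/(2+\sqrt6)$, that is, $c\ge(4-\sqrt6)/2$.

If there are no two-way pairs, then $D\equiv0$ and~\eqref{c1} holds on all of $[0,c]$. So~\eqref{master} holds with $b=0$ for every $w\in[a,c-a]$. By~\eqref{half} we may choose $w=a+\gamma$. This gives $\gamma^2\le a(1-2\gamma)-2a^2\le(1-2\gamma)^2/8$. Hence $\gamma\le1/(2+\sqrt8)$, that is, $c\ge(3-\sqrt2)/2$.
\end{proof}

Theorems~\ref{echo} and~\ref{asynclower} together refute the conjecture of~\cite{BFG}.

\begin{corollary}
The least cost of a unidirectional asynchronous algorithm exceeds the least cost of an arbitrary asynchronous algorithm by $\Omega(n)$.
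\end{corollary}

\section{Conclusion}

The synchronous bounds are exact for two agents and for an unknown number of agents. For at most $k$ agents and large $n$, the fraction of queries that can be saved lies between $1/(k+1)$ and $1/(\sqrt k+1)$. We have not determined its order, and we suspect that it is $\Theta(1/k)$. When exactly $k$ agents are promised, we do not know whether this fraction tends to zero. The obstacle is that a protocol for that problem need not solve the smaller blocks used in Theorem~\ref{lower}.

In the asynchronous case a gap of less than $0.018n$ remains. The constant $\delta$ obtained from our proof is very small. We expect the true cost to be near the upper end of the gap.

\appendix
\section{Related Work}\label{related}

\heading{Randomized Mutual Search.}
Lotker and Patt-Shamir~\cite{LP} showed that two agents need $(n+1)/3$ expected queries, and that this many suffice with shared coins. For $k$ agents, Hoepman~\cite{Ho} gave a shared-coin protocol of expected cost $\frac{k-1}{k+1}(n+1)$. He showed that it is optimal within a restricted class of protocols, and that more adaptive protocols do better. He also gave a lower bound for the unrestricted case.

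\heading{Unique Colorings and Learning Partitions.}
Truszczy\'nski~\cite{Tr} and Xu~\cite{Xu} proved that a uniquely $p$-colorable graph on $n$ vertices has at least $(p-1)n-\binom p2$ edges. The reason is that two color classes must induce a connected graph, since otherwise colors could be exchanged on one component. Liu and Mukherjee~\cite{LM} combined this with an adversary that postpones positive answers, and obtained tight bounds for learning a partition from pairwise queries. Without the limit on block sizes, the count in~\eqref{total} is theirs. What we add is the use of the blocks as separate runs of one search protocol, and the part of Lemma~\ref{exchange} in which the size limit forbids an exchange. Lower bounds up to constant factors for learning a partition into blocks of equal size appear in~\cite{DGJ}.

\begin{thebibliography}{9}
\bibitem{BFG} H. Buhrman, M. Franklin, J.A. Garay, J.-H. Hoepman, J. Tromp and P. Vit\'anyi, ``Mutual search,'' {\em J. ACM} 46 (1999), 517--536. We refer to the version arXiv:cs/9902005.
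\bibitem{DGJ} W.E. Devanny, M.T. Goodrich and K. Jetviroj, ``Parallel equivalence class sorting: algorithms, lower bounds, and distribution-based analysis,'' {\em Proc. SPAA}, 2016.
\bibitem{Ho} J.-H. Hoepman, ``Randomised mutual search for $k>2$ agents,'' {\em Proc. DISC}, 2001.
\bibitem{LM} X. Liu and S. Mukherjee, ``Tight query complexity bounds for learning graph partitions,'' {\em Proc. COLT}, 2022, 167--181. arXiv:2112.07897.
\bibitem{LP} Z. Lotker and B. Patt-Shamir, ``A note on randomized mutual search,'' {\em Information Processing Letters} 71 (1999).
\bibitem{Tr} M. Truszczy\'nski, ``Some results on uniquely colourable graphs,'' in {\em Finite and Infinite Sets}, Colloq. Math. Soc. J\'anos Bolyai 37, 1984.
\bibitem{Xu} S. Xu, ``The size of uniquely colorable graphs,'' {\em J. Combin. Theory Ser. B} 50 (1990), 319--320.
\end{thebibliography}
\end{document}
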